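\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\lx}{\langle x\rangle}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{\bf Classification of self-similar and general solutions to a reaction-diffusion equation with singular potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the non-negative solutions to
$$
u_t=\Delta u^m+|x|^{\sigma}u^p
$$
in $\real^N$, for $m>1$, $\max\{-2,-N\}<\sigma<0$ and $1\le p<1-\sigma(m-1)/2$, with no assumption of symmetry or growth. A solution is determined by its initial trace and by the time at which it becomes positive at the origin. In particular, the compactly supported self-similar solution found by Iagar, Mu\~noz and S\'anchez is, up to a time delay, the only non-trivial solution with zero initial trace. The non-trivial self-similar solutions correspond one-to-one to the finite non-negative measures on the unit sphere, and we identify the basin of attraction of each of them. We also give an explicit necessary and sufficient condition on the initial data for uniqueness in the Cauchy problem.
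\end{abstract}

\section{Introduction}

This paper describes the set of all non-negative solutions to
\begin{equation}\label{eq1}
u_t=\Delta u^m+|x|^{\sigma}u^p, \qquad (x,t)\in Q_T:=\real^N\times(0,T),
\end{equation}
where $N\ge1$, $0<T\le\infty$ and
\begin{equation}\label{range}
m>1, \qquad \max\{-2,-N\}<\sigma<0, \qquad 1\le p<p_c(\sigma):=1-\frac{\sigma(m-1)}{2}.
\end{equation}
In this range $p<m$ and $L:=\sigma(m-1)+2(p-1)<0$. The self-similar solutions have the form
\begin{equation}\label{SSS}
u(x,t)=t^{\alpha}f(xt^{-\beta}), \qquad \alpha=-\frac{\sigma+2}{L}, \qquad \beta=-\frac{m-p}{L}.
\end{equation}

Iagar, Mu\~noz and S\'anchez \cite[Theorem 1.1]{IMS} proved that, under \eqref{range}, there is exactly one radial profile which is positive at the origin, has a prescribed type of expansion there, and has an interface at a finite point. We denote the corresponding solution by $U$. Its initial trace is zero, so uniqueness fails for Eq.~\eqref{eq1}, and they asked which initial conditions give a unique solution.

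The closest later work is that of Iagar and Lauren\c{c}ot \cite{IL}. For $1<p<p_c(\sigma)$ and data in $L^1\cap L^\infty$, they prove global existence, comparison when the data are positive in a ball around the origin, and convergence to $U$ when the data are compactly supported \cite[Theorems 2.2, 2.5 and 2.11]{IL}. This convergence was extended to regular weights in \cite{ILS}. Initial traces for the weight $(1+|x|)^\sigma$ go back to Andreucci and DiBenedetto \cite{AdB}. For Eq.~\eqref{eq1} with $p>m$, see \cite{Qi} and the recent \cite{BM}. A related loss of uniqueness occurs for the heat equation with a concave source. There, the solutions with zero data are the time delays of a single one \cite{AE}, and uniqueness for non-trivial data with a singular weight is proved in \cite{LM}.

As far as we know, these works leave open whether Eq.~\eqref{eq1} has non-radial compactly supported self-similar solutions, which other solutions start from zero, and what happens for general data that are not positive near the origin. We answer these questions in the whole range \eqref{range}.

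\medskip

\noindent\textbf{Main results.} A \emph{solution} in $Q_T$ is a continuous function $u\ge0$, with $\nabla u^m\in L^2_{\rm loc}(Q_T)$, satisfying \eqref{eq1} in distributions. It is \emph{global} if $T=\infty$. Nothing is required as $t\to0$ or $|x|\to\infty$. We shall see that every solution has an \emph{initial trace}, that is, a Radon measure $\mu\ge0$ such that $u(t)\to\mu$ as $t\to0$. Measures always converge against functions in $C_c(\real^N)$. We set
$$
\theta=\frac{\alpha}{\beta}=\frac{\sigma+2}{m-p}<\frac{2}{m-1}, \qquad d=N+\frac{2}{m-1}.
$$
To a finite Borel measure $\Sigma\ge0$ on $\mathbb S^{N-1}$ we associate the measure $\mu_\Sigma=r^{N+\theta-1}dr\,d\Sigma$, in polar coordinates.

\begin{theorem}\label{th.1}
Let $m$, $p$, $\sigma$ satisfy \eqref{range}.

(a) The solutions in $Q_T$ with zero initial trace are exactly the functions $U(x,(t-\tau)_+)$ with $\tau\in[0,T]$, where $U(\cdot,0)=0$.

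(b) For each $\Sigma$ there is exactly one non-trivial solution $U_\Sigma$ of the form \eqref{SSS} with trace $\mu_\Sigma$, and there are no other non-trivial solutions of this form. We have $U_0=U$, and the profile $f_\Sigma$ of $U_\Sigma$ satisfies
\begin{equation}\label{mean}
\lim_{R\to\infty}R^{-N-\theta}\int_{B_R}f_\Sigma=\frac{\Sigma(\mathbb S^{N-1})}{N+\theta}.
\end{equation}
In particular, $U$ is the only non-trivial self-similar solution whose profile is $o(|\xi|^\theta)$ as $|\xi|\to\infty$.
\end{theorem}

Part (a) removes from the uniqueness theorem of \cite{IMS} the radial symmetry, the expansion at the origin, the compact support and self-similarity itself. It is a case of a result on arbitrary data. Define the \emph{ignition time} of a solution by
$$
\tau(u)=\inf\{t\in(0,T):u(0,t)>0\}, \qquad \inf\emptyset:=T,
$$
and let $\M$ be the set of Radon measures $\mu\ge0$ with $\mu(B_R)=o(R^d)$ as $R\to\infty$.

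\begin{theorem}\label{th.2}
Let $m$, $p$, $\sigma$ satisfy \eqref{range}.

(a) Let $u$, $v$ be solutions in $Q_T$ with traces $\mu$, $\nu$. Then $u\le v$ if and only if $\mu\le\nu$ and $\tau(u)\ge\tau(v)$.

(b) There is $\tau_*:\M\to[0,\infty]$, finite except at $\mu=0$, such that $u\mapsto(\mu,\tau(u))$ is a bijection from the set of global solutions onto $\{(\mu,\tau):\mu\in\M,\ 0\le\tau\le\tau_*(\mu)\}$.
\end{theorem}

\noindent\textbf{Applications of the main results.}

\smallskip

\noindent\textbf{1. Uniqueness for the Cauchy problem.} By Theorem \ref{th.2}, a measure $\mu\in\M$ generates one global solution if $\tau_*(\mu)=0$, and an ordered continuum of them otherwise. The next criterion answers the question raised in \cite{IMS}.

\begin{theorem}\label{th.3}
Assume \eqref{range} and let $\mu\in\M$. There is more than one global solution with trace $\mu$ if and only if

$\bullet$ for $p>1$: $\mu(\{0\})=0$ and, with $b=\frac{|\sigma|(m-1)}{2(p-1)}>1$,
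\begin{equation}\label{crit1}
\limsup_{x\to0}\,|x|^{-bd}\mu\big(B(x,|x|^b)\big)<\infty;
\end{equation}

$\bullet$ for $p=1$: there is $c>0$ such that $\mu(B_r)\le\exp(-cr^\sigma)$ for all small $r>0$.
\end{theorem}

For example, if $p>1$ and the data are comparable to $|x|^a$ near the origin, uniqueness holds exactly when $a<|\sigma|/(p-1)$. If $p=1$ and they are comparable to $\exp(-|x|^{-a})$, it holds exactly when $a<|\sigma|$.

\smallskip

\noindent\textbf{2. Basins of attraction.} For $R>0$ let $\mu_R(E)=R^{-N-\theta}\mu(RE)$.

\begin{theorem}\label{th.4}
Assume \eqref{range} and let $u\not\equiv0$ be a global solution with trace $\mu$. Then $t^{-\alpha}u(t^\beta\xi,t)$ converges locally uniformly in $\xi$ as $t\to\infty$ if and only if $\mu_R$ converges as $R\to\infty$. In that case the limits are $f_\Sigma$ and $\mu_\Sigma$, for the same $\Sigma$. In particular, $u$ converges in this sense to the profile of $U$ if and only if $\mu(B_R)=o(R^{N+\theta})$.
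\end{theorem}

\noindent\textbf{Comments on the proofs and organization of the paper.} Section \ref{sec.local} contains estimates valid for all solutions, in the norms of B\'enilan, Crandall and Pierre \cite{BCP}. In Section \ref{sec.before} we show that a solution is minimal until it ignites. Section \ref{sec.after}, the core of the paper, shows that a solution which ignites at once is maximal. For this we slide the supersolutions $\lambda v(x,\lambda^{m-1}t)$ from $\lambda=\infty$ to $\lambda=1$. This rescaling is classical \cite{BC} and was used for Eq.~\eqref{eq1} in \cite{ILS}. Sliding a rescaled solution is also the method of \cite{IMS}, with a different rescaling and for radial profiles. Here the main difficulty is a possible loss of order at $(x,t)=(0,0)$, which we exclude by a blow-up argument and a weighted $L^1$ estimate. The theorems are deduced in Sections \ref{sec.class} and \ref{sec.crit}. Section \ref{sec.dim1} explains the restriction on $\sigma$ when $N=1$.

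\section{Initial traces. Local estimates}\label{sec.local}

We write $\lx=(1+|x|^2)^{1/2}$, $\omega=\lx^{-2d}$ and
$$
k=\frac{N}{N(m-1)+2}, \quad \gamma=k\Big(m-1+\frac{|\sigma|}{N}\Big)<1, \quad \ell=-\frac{L}{m-1}, \quad \|\mu\|_R=\sup_{r\ge R}r^{-d}\mu(B_r).
$$
Note that $(m-1)\alpha+1=2\beta$ and $(m-1)\beta\ell=m-p$. The letter $\chi$ denotes a smooth compactly supported function with values in $[0,1]$. Dependence of constants on $N,m,p,\sigma$ is not indicated, and constants depending on $T$ are taken non-decreasing in $T$.

An \emph{$A$-solution} is a solution, in the above sense, of $u_t=\Delta u^m+W(x)u^p$ with $0\le W\le A|x|^\sigma$. The rescaling
\begin{equation}\label{resc}
\tilde u(y,s)=h^{-1}u(x_0+\rho y,\delta s), \qquad \rho^2=\delta h^{m-1},
\end{equation}
replaces $W$ by $\delta h^{p-1}W(x_0+\rho y)$. If $x_0=0$, it thus replaces $|x|^\sigma$ by $(\delta^\beta/\rho)^\ell|y|^\sigma$. By \eqref{range} we can fix $q>\max\{1,N/2\}$ with $|x|^\sigma\in L^q_{\rm loc}$. We use the following known facts, for which \cite{VPME} is a general reference.

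\smallskip

\noindent(F1) \emph{Regularity} \cite{DB,PV}. Bounded weak solutions of $u_t=\Delta u^m+F$ in a cylinder, with $F\in L^\infty_tL^q_x$, are continuous. Away from the parabolic boundary, their modulus of continuity and the $L^2$ norm of $\nabla u^m$ are controlled by the bounds on $u$ and $F$. Solutions of \eqref{eq1} are smooth where $u>0$ and $x\ne0$.

\smallskip

\noindent(F2) \emph{Kato's inequality} \cite{Ca,Ot}. If $u_t\le\Delta u^m+F$ and $v_t\ge\Delta v^m+G$ weakly, then
$$
\partial_t(u-v)_+\le\Delta(u^m-v^m)_++(F-G)_+\mathbf 1_{\{u\ge v\}}.
$$

\noindent(F3) \emph{The porous medium equation} (PME) $w_t=\Delta w^m$ \cite{AB,BCP,DK,Pi}. Each $\mu\in\M$ is the trace of a unique global non-negative solution $S(t)\mu$, which is monotone in $\mu$, and $t^kS(t)\mu$ is non-decreasing in $t$. If $\mu_n\to\mu$, then $S(t)(\chi\mu_n)\to S(t)(\chi\mu)$ locally uniformly in $Q_\infty$. If $\chi\mu\ne0$, the positivity set of $S(t)(\chi\mu)$ is bounded and increases to $\real^N$. Any continuous non-negative solution in a strip, with trace $\mu$, is the limit of $S(t)(\chi\mu)$ as $\chi\uparrow1$. Finally, for $R>0$,
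\begin{equation}\label{BCP}
\|\mu\|_R\le K \quad\Longrightarrow\quad \|S(t)\mu\|_R\le C_0K \quad\text{for } t\le c_0K^{1-m}.
\end{equation}

\noindent(F4) \emph{The Aronson--Caffarelli inequality} \cite{AC}. Non-negative solutions of the PME satisfy, for $0<s<t$,
\begin{equation}\label{AC}
\int_{B(x_0,R)}u(s)\le C\Big[R^d(t-s)^{-1/(m-1)}+(t-s)^{N/2}u(x_0,t)^{1+N(m-1)/2}\Big].
\end{equation}

By (F2), any continuous non-negative supersolution of the PME satisfies $u(t)\ge S(t-s)(\chi u(s))$. Hence \eqref{AC} holds for it, and it stays positive at any point where it is once positive. If it has a trace $\mu$, letting $s\to0$ gives
\begin{equation}\label{below}
u(t)\ge S(t)(\chi\mu).
\end{equation}

The first lemma uses a standard point selection, in the spirit of \cite{PQS}.

\begin{lemma}[Smoothing]\label{lem.smooth}
Let $u\ge0$ be a continuous weak solution of $u_t=\Delta u^m+Wu^p$ in $\overline B_2\times(0,T]$, with $0\le W\le A(1+|x|^\sigma)$ and $\sup_t\int_{B_2}u(t)\le K$. Then $u\le C(A,K)(1+t^{-k})$ in $B_1\times(0,T]$.
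\end{lemma}

\begin{proof}
Let $j=N/k$, $s\in(0,T)$ and $D(x,t)=\min\{2-|x|,(t-s)^{1/j}\}$. It suffices to bound $M=\max D^Nu$, taken over $\overline B_2\times[s,T]$, independently of $s$. Let the maximum be attained at $(x_0,t_0)$, where $D=D_0$ and $u=h$. Then $u\le2^Nh$ in $B(x_0,D_0/2)\times(t_0-D_0^j/2,t_0]$.

Given $\Theta>0$, put $\rho=D_0(\Theta/M)^{1/N}$ and $\delta=\rho^2h^{1-m}=D_0^j\Theta^{2/N}M^{-j/N}$. If $M\ge M_0(\Theta)$, then $h\ge1$, $\rho\le D_0/2\le1$ and $\delta\le D_0^j/2$. The function $h^{-1}u(x_0+\rho y,t_0+\delta t)$ is then at most $2^N$ in $B_1\times(-1,0]$ and equals $1$ at $(0,0)$. Its potential is at most $A(1+|y+x_0/\rho|^\sigma)$, because $p<m$ and $\sigma>-2$. By (F1), its integral over $B_1$ at time $0$ is at least some $c(A)>0$. Therefore $K\ge c(A)h\rho^N=c(A)\Theta$. Taking $\Theta=2K/c(A)$, we conclude that $M<M_0(\Theta)$.
\end{proof}

\begin{lemma}[Traces and compactness]\label{lem.trace}
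Let $u$ be an $A$-solution in $Q_{T'}$ and let $T<T'$. Then $\sup_{t\le T}\|u(t)\|_1$ is finite. If it is at most $K$, then for $t\le T$, with $C=C(A,K,T)$,
\begin{equation}\label{bounds}
u(x,t)\le Ct^{-k}\lx^{2/(m-1)}, \qquad \int\big(\lx^{-2}u^m+|x|^\sigma u^p\big)\omega\,dx\le Ct^{-\gamma}.
\end{equation}
Moreover, $u$ has an initial trace. Any sequence of such solutions with common $A,K,T$, whose potentials converge a.e., has a subsequence converging locally uniformly in $Q_T$ to a solution with the limit potential, and the traces converge to the trace of the limit.
\end{lemma}

\begin{proof}
Finiteness follows from \eqref{AC}. The first bound is Lemma \ref{lem.smooth} after the rescaling \eqref{resc} with $x_0=0$, $\delta=1$, $\rho\ge1$. Since $\int u\omega\le CK$ and $L<0$, it gives the second bound, except for the integral of $|x|^\sigma u^p$ over $B_1$. Splitting this integral at $|x|=r=t^{k/N}$, we bound it by
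$$
Ct^{-k(p-1)}\big(t^{-k}r^{N+\sigma}+Kr^\sigma\big)\le Ct^{-\gamma}.
$$
The equation now yields $|\int(u(t)-u(s))\varphi|\le C_\varphi|t^{1-\gamma}-s^{1-\gamma}|$ for $\varphi\in C_c^\infty(\real^N)$. This estimate and (F1) give the remaining assertions.
\end{proof}

We call $\psi=\omega e^{-g}$, with $g\ge0$, a \emph{weight} if, locally uniformly in $t>0$, it is $C^1$ in $t$ and $W^{2,1}_{\rm loc}$ in $x$, and $|\psi_t|+\lx|\nabla\psi|+\lx^2|\Delta\psi|\le C\omega$ for large $|x|$. Observe that
\begin{equation}\label{lap}
\Big|\frac{\Delta\psi}{\psi}+\Delta g\Big|\le C\big(\lx^{-2}+\lx^{-1}|\nabla g|\big)+|\nabla g|^2.
\end{equation}

\begin{lemma}[Weighted $L^1$ estimate]\label{lem.L1}
Let $u$ be as in Lemma \ref{lem.trace}, with potential $W$ and trace $\mu$. Let $v\ge0$ be a continuous weak solution of $v_t=\Delta v^m+G$, with $G\ge0$ and trace $\nu\ge\mu$. Set $z=(u-v)_+$, $Z=(u^m-v^m)_+$ and
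$$
J[\psi]=z\psi_t+Z\Delta\psi+(Wu^p-G)_+\mathbf 1_{\{u\ge v\}}\psi.
$$
(a) For $t\le T$, $\int z(t)\omega\le C(A,K,T)\int_0^t\!\int Wu^p\omega$.

\noindent(b) If $J[\psi]\le Ct^{-\gamma}z\psi$ in $Q_T$ for some weight $\psi$, then $u\le v$ in $Q_T$.
\end{lemma}

\begin{proof}
By \eqref{below}, both $u$ and $v$ lie above $S(t)(\chi\mu)$. So $z\le u-S(t)(\chi\mu)$, and the right hand side tends to $(1-\chi)\mu$ as $t\to0$. The tails of $\int u\omega$ are uniformly small, hence $\int z(t)\omega\to0$. By \eqref{bounds},
\begin{equation}\label{Z}
Z\le mu^{m-1}z\le Ct^{-\gamma}\lx^2z.
\end{equation}
Test (F2) with $\psi$ times a cut-off at radius $R$. The error terms are $O(\int_{|x|\ge R}u\omega)$, locally uniformly in $t>0$, so $\frac{d}{dt}\int z\psi\le\int J[\psi]$. Both claims follow from Gronwall's lemma, with $\psi=\omega$ for (a).
\end{proof}

\begin{lemma}[Uniform bound]\label{lem.unif}
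Let $u$, $v$ be as in Lemma \ref{lem.L1}. Suppose that, for some $K>0$,
$$
\sup_{t\le T}\|v(t)\|_1\le K, \qquad \lim_{R\to\infty}\sup_{t\le T}\|u(t)\|_R\le K.
$$
Then $\sup_{t\le T}\|u(t)\|_1\le C(A,K,T)$.
\end{lemma}

\begin{proof}
The function $M(R)=\sup_{t\le T}\|u(t)\|_R$ satisfies $M(R')\le M(R)\le(R'/R)^dM(R')$ for $R<R'$, so it is continuous. If $M(1)>2K$, choose $R>1$ with $M(R)=2K$. Then choose $r\ge R$ and $t\le T$ with $r^{-d}\int_{B_r}u(t)\ge3K/2$. Rescale $u$ and $v$ by \eqref{resc} with $x_0=0$, $\delta=1$, $\rho=r$. The function $\tilde u$ is an $Ar^{-\ell}$-solution with $\sup_{s\le T}\|\tilde u(s)\|_1\le2K$. Lemma \ref{lem.L1}(a) and \eqref{bounds} give
$$
K/2\le\int_{B_1}(\tilde u-\tilde v)_+(t)\le C(A,K,T)r^{-\ell}.
$$
Thus $R\le r\le C(A,K,T)$, and $M(1)\le2KR^d$.
\end{proof}

For $0<\ep\le1$ let $r_\ep(x)=(\ep^2+|x|^2)^{1/2}$ and $W_\ep=r_\ep^\sigma$.

\begin{lemma}[Global solutions]\label{lem.exist}
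(a) If $u$ is a global $1$-solution, then its trace and all $u(t)$ belong to $\M$.

\noindent(b) Let $u_n$ be global $1$-solutions whose potentials converge a.e.\ and whose traces satisfy $\sup_n\|\mu_n\|_R\to0$ as $R\to\infty$. Then \eqref{bounds} holds uniformly in $n$ for every $T<\infty$, and the compactness assertion of Lemma \ref{lem.trace} holds in $Q_\infty$.

\noindent(c) For $\mu\in\M$ and $W=W_\ep$ or $W=|x|^\sigma$, there is a global solution with trace $\mu$.
\end{lemma}

\begin{proof}
Using \eqref{AC} with $t$ arbitrarily large, we get $\lim_{R\to\infty}\sup_{s\le T}\|u(s)\|_R=0$ for every finite $T$. This proves (a). For (b), apply Lemma \ref{lem.unif} with $v=S(t)\mu_n$, which is controlled by \eqref{BCP} with $R=R(T)$ large.

For $W=W_\ep$ and smooth compactly supported data, a bounded solution exists locally in time and can be continued while it stays bounded \cite{AdB,S4}. Lemmas \ref{lem.unif} and \ref{lem.trace} give $W_\ep u^{p-1}\le C_\ep t^{-\gamma}$ on bounded time intervals, so this solution is global. Now truncate and mollify $\mu$ and use (b), first for fixed $\ep$ and then as $\ep\to0$.
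\end{proof}

\section{Comparison before ignition}\label{sec.before}

We use subsolutions of a classical type, see \cite[Chapter IV]{S4}.

\begin{lemma}\label{lem.sub}
For each $C_1>0$ there is $K_1>0$ with the following property. Let $h,R,A$ be positive $C^1$ functions on $[t_1,t_2]$ such that, with $D=h^{m-1}/R^2$,
$$
R'=DR, \qquad h'=C_1Dh, \qquad Ah^{p-1}\ge K_1D.
$$
Let $w=h(t)(1-|x-x_0|^2/R(t)^2)_+^{1/(m-1)}$, and assume that $|x|^\sigma\ge A(t)$ on the support of $w(t)$. If $u$ solves \eqref{eq1} and $w(t_1)\le u(t_1)$, then $w\le u$ for $t\in[t_1,t_2]$.
\end{lemma}

\begin{proof}
Put $n=1/(m-1)$ and $y=1-|x-x_0|^2/R^2$. Where $y>0$, we have
$$
w_t=hDy^{n-1}[C_1y+2n(1-y)], \qquad \Delta w^m=(n+1)hDy^{n-1}[4n(1-y)-2Ny].
$$
Also $Aw^p\ge K_1hDy^{n+1}$, since $p<m$. Hence
$$
\frac{\Delta w^m+Aw^p-w_t}{hDy^{n-1}}\ge2n(1-y)-\big(C_1+2N(n+1)\big)y+K_1y^2,
$$
which is non-negative on $[0,1]$ for large $K_1$. As $w^m$ is $C^1$, the inequality $w_t\le\Delta w^m+Aw^p$ holds weakly. On $\{w\ge u\}$ we have $Aw^p-|x|^\sigma u^p\le C(w-u)$, and we conclude by (F2) and Gronwall's lemma.
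\end{proof}

\begin{lemma}[Lower bound after ignition]\label{lem.lower}
There is $c_*\in(0,1)$, depending only on $N,m,p,\sigma$, such that every solution with $\tau(v)=0$ satisfies $v(x,t)\ge c_*t^\alpha$ for $|x|\le c_*t^\beta$.
\end{lemma}

\begin{proof}
Take $x_0=0$, $R=\ep t^\beta$, $h=(\beta\ep^2)^{1/(m-1)}t^\alpha$ and $A=R^\sigma$. Then $D=\beta/t$, $C_1=\theta$ and $Ah^{p-1}=\beta^{(p-1)/(m-1)}\ep^{-\ell}/t$. So Lemma \ref{lem.sub} applies for a small fixed $\ep$. Given $s>0$, we have $v(0,s)>0$, hence $w(\delta)\le v(s)$ for all small $\delta$. It follows that $w(t+\delta)\le v(t+s)$. Let $\delta\to0$ and then $s\to0$.
\end{proof}

A solution which has not ignited must be very small near the origin. For $x\ne0$ and a constant $c>0$, put
$$
H(x)=\begin{cases}|x|^{|\sigma|/(p-1)},&p>1,\\ \exp(-c|x|^\sigma),&p=1,\end{cases}
\qquad \delta(x)=|x|^{|\sigma|}H^{1-p}, \qquad \rho(x)=(\delta H^{m-1})^{1/2}.
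$$
For $p>1$ this means $\delta=1$ and $\rho=|x|^b$. In both cases $\delta\le1$ near the origin and $\rho=o(|x|)$ as $x\to0$.

\begin{lemma}[Flatness before ignition]\label{lem.flat}
Let $u$ be a solution and $0<\tau'<\tau(u)$. There are $c,C,r_0>0$ such that, for $0<|x_0|\le r_0$ and $t\le\tau'$,
\begin{equation}\label{flat}
\int_{B(x_0,2\rho(x_0))}u(t)\le CH(x_0)\rho(x_0)^N, \qquad u(x_0,t)\le Ct^{-k}H(x_0).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\eta>0$ with $\tau'+2\eta<\tau(u)$. Write $r=|x_0|$, and let $H,\delta,\rho$ be evaluated at $x_0$. Let $t\le\tau'$ and $t_1=t+\eta\delta$. In Lemma \ref{lem.sub} take $C_1=2/(m-p)$ and
$$
A=(3r)^\sigma, \qquad R^2=\frac{K_1h^{m-p}}{A}, \qquad h'=\frac{C_1}{K_1}Ah^p, \qquad h(t_1)=\Theta H.
$$
Then $D=Ah^{p-1}/K_1$ and $R'=DR$, so the hypotheses hold as long as $R\le2r$. Moreover, $R(t_1)=C(\Theta)\rho$, which is smaller than $r$ for small $r$.

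If $p>1$, then $h$ blows up after a time $C\Theta^{1-p}$. If $p=1$ and $\Theta=1$, then $R$ reaches $2r$ after a time $K_1A^{-1}\log(2r/R(t_1))\le Cc+o(1)$ as $r\to0$. Choose $\Theta$ large in the first case and $c$ small in the second, and then $r_0$ small. In both cases $R$ reaches $2r$ before the time $t_1+\eta<\tau(u)$, and at that moment $w$ is positive at the origin.

Hence $w(t_1)\le u(t_1)$ is impossible, and there is $x_1$ with $|x_1-x_0|\le C\rho$ and $u(x_1,t_1)<\Theta H$. Inequality \eqref{AC}, centered at $x_1$, gives
$$
\int_{B(x_0,2\rho)}u(t)\le C\big(\rho^d\delta^{-1/(m-1)}+\delta^{N/2}H^{1+N(m-1)/2}\big)=CH\rho^N.
$$
After the rescaling \eqref{resc} with $h=H$, the potential is bounded on $B_2$ uniformly in $x_0$. Lemma \ref{lem.smooth} yields $u(x_0,t)\le CH(1+(\delta/t)^k)\le CHt^{-k}$.
\end{proof}

\begin{proposition}\label{prop.before}
If $u$, $v$ are solutions in $Q_T$ with traces $\mu\le\nu$, then $u\le v$ for $t<\tau(u)$.
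\end{proposition}

\begin{proof}
We apply Lemma \ref{lem.L1}(b) in $Q_{\tau'}$, for any $\tau'<\tau(u)$. If $p>1$, then \eqref{bounds} and \eqref{flat} give $|x|^\sigma u^{p-1}\le Ct^{-\gamma}$ for all $x\ne0$, and we take $g=0$.

If $p=1$, take $g=t|x|^\sigma$. The term $z\psi_t$ cancels the reaction term in $J[\psi]$. By \eqref{lap}, $|\Delta\psi|\le C(\lx^{-2}+|x|^{2\sigma-2})\psi$. So \eqref{bounds} and \eqref{flat} give $Z\Delta\psi\le Ct^{-\gamma}z\psi$.
\end{proof}

\section{Comparison after ignition}\label{sec.after}

The first lemma is a version, in our class of solutions, of \cite[Theorem 2.5(b)]{IL}.

\begin{lemma}\label{lem.pos}
Let $u$ solve \eqref{eq1} and let $w$ solve the equation with potential $\Lambda|x|^\sigma$, $\Lambda\ge1$. If $u(t_0)\le w(t_0)$ and $w(0,t_0)>0$ for some $t_0>0$, then $u\le w$ at all later times at which both are defined.
\end{lemma}

\begin{proof}
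On a compact interval $[t_0,t_1]$ we have $w\ge c>0$ in a ball around the origin. There the reaction term in $J[\psi]$ is at most $c^{p-m}|x|^\sigma Z\psi$, because $p<m$. Take $g=M\chi(x)|x|^{\sigma+2}$, with $\chi=1$ on $B_1$. By \eqref{lap},
$$
\Delta\psi=\big[-M(\sigma+2)(N+\sigma)+o(1)\big]|x|^\sigma\psi \qquad\text{as } x\to0.
$$
For $M$ large, $J[\psi]\le0$ in a small ball. Outside it, $J[\psi]\le Cz\psi$ by \eqref{bounds}. Apply Lemma \ref{lem.L1}(b) with initial time $t_0$.
\end{proof}

\begin{proposition}\label{prop.after}
If $u$, $v$ are solutions in $Q_T$ with traces $\mu\le\nu$, and $\tau(v)=0$, then $u\le v$.
\end{proposition}

\begin{proof}
For $\lambda>1$, the function $v_\lambda(x,t)=\lambda v(x,\lambda^{m-1}t)$ solves the equation with potential $\lambda^{m-p}|x|^\sigma$ and has trace $\lambda\nu\ge\mu$. Write $\xi=|x|t^{-\beta}$. Lemma \ref{lem.lower} gives
\begin{equation}\label{lowl}
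v_\lambda(x,t)\ge c_*\lambda(\lambda^{m-1}t)^\alpha \quad\text{for } |x|\le c_*(\lambda^{m-1}t)^\beta.
\end{equation}
In particular, $v_\lambda\ge c_*t^\alpha$ for $\xi\le c_*$. The set
$$
I=\{\lambda>1: u\le v_\lambda \text{ for } t<T\lambda^{1-m}\}
$$
is closed in $(1,\infty)$. We shall prove that it is open and contains all large $\lambda$. Then $I=(1,\infty)$, and the proposition follows by letting $\lambda\to1$.

Let $0<\eta\le c_*^{m-1}$ be a constant, independent of $\lambda$, to be fixed in Step 1. Call a point $(x,t)$ \emph{$\lambda$-bad} if one of the following holds there:
\begin{itemize}
\item[(i)] $\xi\le c_*/2$ and $u^p>\lambda^{m-p}v_\lambda^p$;
\item[(ii)] $\xi>c_*/2$, $u>v_\lambda$ and $tu^{m-1}>\eta|x|^2$.
\end{itemize}

\noindent\textbf{Step 1. If there are no $\lambda$-bad points with $t\le t_0$, for some $t_0>0$, then $\lambda\in I$.} Take $g=\Gamma(\xi)$, where $\Gamma\ge0$ is smooth, constant on $[0,c_*/2]$, and
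$$
\Gamma(\xi)=\frac{2p}{\beta\ell}\,\xi^{-\ell} \quad\text{for } \xi\ge c_*.
$$
We estimate $J[\psi]$, for the pair $u$, $v_\lambda$, at the points with $t\le t_0$ and $u>v_\lambda$. It vanishes at the other points with $t\le t_0$.

If $\xi\le c_*/2$, the reaction term vanishes since (i) fails, and $g$ is constant. So $J[\psi]\le Ct^{-\gamma}z\psi$ by \eqref{Z}.

The case $c_*/2<\xi<c_*$ does not occur. Indeed, \eqref{lowl} would give $tu^{m-1}>c_*^{m-1}t^{2\beta}\ge\eta|x|^2$, which is (ii).

If $\xi\ge c_*$, then $u^{m-1}\le\eta|x|^2/t\le|x|^2/t$, since (ii) fails. We have
$$
\frac{\psi_t}{\psi}=-\frac{2p}{t}\xi^{-\ell}, \qquad p|x|^\sigma u^{p-1}\le\frac pt\xi^{-\ell}, \qquad \frac{\Delta\psi}{\psi}\le C\lx^{-2}+C_2\xi^{-\ell}|x|^{-2},
$$
where $C_2$ depends only on $N,m,p,\sigma$. Using \eqref{Z}, we find
$$
J[\psi]\le\Big[Ct^{-\gamma}+(mC_2\eta-p)\frac{\xi^{-\ell}}{t}\Big]z\psi.
$$
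Fix $\eta\le p/(mC_2)$. Lemma \ref{lem.L1}(b) gives $u\le v_\lambda$ for small times, and Lemma \ref{lem.pos} gives $\lambda\in I$.

\smallskip

\noindent\textbf{Step 2. Rescaling at bad points.} Suppose, for contradiction, that $\lambda_n\notin I$ and $\lambda_n\to\lambda_0\in I\cup\{\infty\}$. By Step 1 there are $\lambda_n$-bad points $(x_n,t_n)$ with $s_n:=\lambda_n^{m-1}t_n\to0$. Passing to a subsequence, they are all of the same type. Put
$$
h_n=u(x_n,t_n)>v_{\lambda_n}(x_n,t_n), \qquad \rho_n^2=t_nh_n^{m-1}.
$$
Then $|x_n|\le C\rho_n$, by \eqref{lowl} for type (i) and by definition for type (ii). Also $\rho_n\ge cs_n^\beta$. This follows from \eqref{lowl} if $|x_n|\le c_*s_n^\beta$, and from $|x_n|\le C\rho_n$ otherwise.

Let $u_n$, $v_n$ be the rescalings \eqref{resc} of $u$, $v$ with parameters $h_n,\rho_n,t_n$ and $x_0=0$, and let $\mu_n\le\nu_n$ be their traces. Their potential is $\kappa_n|y|^\sigma$, where
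\begin{equation}\label{kappa}
\kappa_n=(t_n^\beta/\rho_n)^\ell\le C\lambda_n^{p-m}.
\end{equation}
The points $y_n=x_n/\rho_n$ are bounded, and
\begin{equation}\label{norm}
u_n(y_n,1)=1, \qquad \lambda_nv_n(y_n,\lambda_n^{m-1})<1.
\end{equation}
Fix $T_1\in(1,\lambda_0^{m-1})$. Apply \eqref{AC} to $v_n$ at the point $(y_n,\lambda_n^{m-1})$. By \eqref{norm}, its last term is at most $1$, so $\sup_{s\le T_1}\|v_n(s)\|_1\le K$ for large $n$, with $K$ independent of $n$. On the other hand, for $R\ge1/\rho_n$ and $s\le T_1$,
$$
\|u_n(s)\|_R=t_n^{1/(m-1)}\|u(t_ns)\|_{R\rho_n}\le Ct_n^{1/(m-1)}.
$$
Lemma \ref{lem.unif} therefore bounds $\sup_{s\le T_1}\|u_n(s)\|_1$ independently of $n$. By Lemma \ref{lem.trace}, along a subsequence we have $\kappa_n\to\kappa$, $y_n\to\bar y$, $\mu_n\to\bar\mu$, and $u_n\to\bar u$ locally uniformly in $Q_{T_1}$. The limit has potential $\kappa|y|^\sigma$ and trace $\bar\mu$, and $\bar u(\bar y,1)=1$.

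\smallskip

\noindent\textbf{Step 3. The case $\kappa=0$ is impossible.} By \eqref{norm}, \eqref{below} and the monotonicity of $t^kS(t)$,
$$
1>\lambda_n\big[S(\lambda_n^{m-1})(\chi\mu_n)\big](y_n)\ge\lambda_n^{1-k(m-1)}\big[S(1)(\chi\mu_n)\big](y_n).
$$
Let $n\to\infty$ and then $\chi\uparrow1$. Since $\bar u$ solves the PME, (F3) gives $\bar u(\bar y,1)\le\lambda_0^{k(m-1)-1}<1$, the power being $0$ if $\lambda_0=\infty$. This is a contradiction.

\smallskip

\noindent\textbf{Step 4. The case $\kappa>0$ is impossible.} By \eqref{kappa}, $\lambda_0$ is now finite, so $\lambda_0\in I$. Put $w_n(y,s)=\lambda_nv_n(y,\lambda_n^{m-1}s)$ and $q_n=\lambda_n/\lambda_0\to1$. From $u\le v_{\lambda_0}$ we get
\begin{equation}\label{wn}
w_n(y,s)\ge q_nu_n(y,q_n^{m-1}s)=\bar u(y,s)+o(1),
\end{equation}
uniformly near $(\bar y,1)$. If the points are of type (i), then $1>\lambda_n^{m-p}w_n(y_n,1)^p$. In the limit this gives $1\ge\lambda_0^{m-p}$, which is false.

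If they are of type (ii), then $|y_n|\ge(c_*/2)\kappa_n^{1/\ell}$, so $\bar y\ne0$. Thus $\bar u$ is smooth and positive on the closure of a small cylinder $\mathcal C=B(\bar y,r)\times(1-r^2,1]$, which does not meet $\{y=0\}$. By \eqref{wn} and $\lambda_0>1$, there is $a>0$ such that, for large $n$,
$$
\partial_sw_n-\Delta w_n^m=\lambda_n^{m-p}\kappa_n|y|^\sigma w_n^p\ge\kappa|y|^\sigma\bar u^p+a \quad\text{in } \mathcal C.
$$
For a small fixed $\ep>0$, the smooth positive function
$$
\varphi=\bar u+\ep\Big(\frac12-\frac{|y-\bar y|^2+1-s}{r^2}\Big)
$$
satisfies $\partial_s\varphi-\Delta\varphi^m\le\kappa|y|^\sigma\bar u^p+a$ in $\mathcal C$. On the parabolic boundary, $\varphi\le\bar u-\ep/2<w_n$ for large $n$. By (F2), $\varphi\le w_n$ in $\mathcal C$. Hence $1>w_n(y_n,1)\ge\varphi(y_n,1)\to1+\ep/2$, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{th.2}, \ref{th.1} and \ref{th.4}}\label{sec.class}

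\begin{proof}[Proof of Theorem \ref{th.2}]
(a) Necessity is clear. Assume that $\mu\le\nu$ and $\tau:=\tau(v)\le\tau(u)$. If $\tau=0$, apply Proposition \ref{prop.after}. If $\tau>0$, Proposition \ref{prop.before} gives $u\le v$ for $t<\tau$. If moreover $\tau<T$, then $u(\tau)\le v(\tau)$ by continuity, and Proposition \ref{prop.after} applies with initial time $\tau$.

(b) The map is injective by (a), and traces of global solutions lie in $\M$ by Lemma \ref{lem.exist}(a). Fix $\mu\in\M$. Let $\mathcal T$ be the set of ignition times of the global solutions with trace $\mu$.

First, $0\in\mathcal T$. Indeed, Lemma \ref{lem.exist}(c) gives solutions with traces $\mu+n^{-1}\mathbf 1_{B_1}dx$, and they ignite at time $0$ by \eqref{below}. A subsequence converges to a solution $u^0$ with trace $\mu$, and $u^0(0,t)\ge c_*t^\alpha$ by Lemma \ref{lem.lower}.

Next, $\mathcal T$ is an interval. Let $u$ have trace $\mu$ and let $0<\tau<\tau(u)$. Let $\tilde u$ be the solution with trace $u(\tau)\in\M$ and ignition time $0$. By (a), $u\le u^0$, and then $\tilde u(t)\le u^0(t+\tau)$. The function equal to $u(t)$ for $t\le\tau$ and to $\tilde u(t-\tau)$ for $t>\tau$ is therefore locally bounded. It satisfies \eqref{eq1} in distributions, since the values at $t=\tau$ match. The local energy estimate gives it finite local energy across $t=\tau$, and (F1) shows that it is continuous. So it is a solution, and $\tau\in\mathcal T$.

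Finally, put $\tau_*(\mu)=\sup\mathcal T$. By Lemma \ref{lem.exist}(b), a sequence of solutions with trace $\mu$ whose ignition times tend to $\tau_*(\mu)$ has a limit point. This is a solution with trace $\mu$ that vanishes at the origin for $t<\tau_*(\mu)$, so $\tau_*(\mu)\in\mathcal T$. If $\mu\ne0$, then $\tau_*(\mu)<\infty$ by \eqref{below} and (F3). If $\mu=0$, the zero solution gives $\tau_*(0)=\infty$.
\end{proof}

If $u$ is a global solution with trace $\mu$, then
$$
u_R(x,t)=R^{-\theta}u(Rx,R^{1/\beta}t)
$$
is a solution with trace $\mu_R$ and ignition time $R^{-1/\beta}\tau(u)$. The form \eqref{SSS} means that $u_R=u$ for all $R>0$. Also, $\mu_R=\mu$ for all $R>0$ if and only if $\mu=\mu_\Sigma$ for some $\Sigma$, namely $\Sigma(E)=(N+\theta)\mu(\{r\zeta:0<r<1,\ \zeta\in E\})$.

\begin{proof}[Proof of Theorem \ref{th.1}]
A non-trivial self-similar solution has a scale-invariant trace. Its ignition time is finite and scale-invariant, hence zero. By Theorem \ref{th.2}(a), it is determined by its trace $\mu_\Sigma$.

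Conversely, $\mu_\Sigma\in\M$ because $\theta<2/(m-1)$. Let $U_\Sigma$ be the solution with trace $\mu_\Sigma$ and ignition time $0$. By uniqueness, $(U_\Sigma)_R=U_\Sigma$ for all $R$, so $U_\Sigma$ is self-similar. We have
$$
R^{-N-\theta}\int_{B_R}f_\Sigma=\int_{B_1}U_\Sigma(x,R^{-1/\beta})\,dx\to\mu_\Sigma(B_1),
$$
which is \eqref{mean}.

The solution $U$ of \cite[Theorem 1.1]{IMS} is a weak solution (see also \cite[Remark 2.4]{IL}) with zero trace, and it is positive at the origin. So $U=U_0$. For each $\tau\in[0,T]$, the function $U(x,(t-\tau)_+)$ is a solution in $Q_T$ with zero trace and ignition time $\tau$. Part (a) now follows from Theorem \ref{th.2}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.4}]
Note that $u_R(\xi,1)=t^{-\alpha}u(t^\beta\xi,t)$ for $R=t^\beta$.

Suppose that $\mu_R$ converges. The limit is scale-invariant, so it is some $\mu_\Sigma$. Moreover, $\mu(B_R)\le CR^{N+\theta}$ for $R\ge1$, whence $\|\mu_R\|_r\le Cr^{\theta-2/(m-1)}$ for $r,R\ge1$. By Lemma \ref{lem.exist}(b), the family $u_R$ is precompact, and its limit points as $R\to\infty$ have trace $\mu_\Sigma$. Since $\tau(u_R)\to0$, Lemma \ref{lem.lower} shows that they ignite at time $0$. Thus they all equal $U_\Sigma$.

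Conversely, suppose that $u_R(\cdot,1)\to\tilde f$ locally uniformly. Then
$$
u_R(x,t)=t^\alpha u_{Rt^\beta}(xt^{-\beta},1)\to t^\alpha\tilde f(xt^{-\beta})
$$
locally uniformly in $Q_\infty$. In particular $u_R(0,2)$ stays bounded, and \eqref{AC} bounds $\sup_{t\le1}\|u_R(t)\|_1$. By Lemma \ref{lem.trace}, $\mu_R$ converges to the trace of the limit.
\end{proof}

\section{Proof of Theorem \ref{th.3}}\label{sec.crit}

By Theorem \ref{th.2}, we have to decide when some global solution with trace $\mu$ has a positive ignition time. Let $H$, $\rho$ be as in Section \ref{sec.before}, and let $E\subset\real^N\setminus\{0\}$ be a bounded Borel set. If $\mu(B(y,\rho(y)))\le CH(y)\rho(y)^N$ for all $y\in E$, Besicovitch's covering theorem gives
\begin{equation}\label{cover}
\mu(E)\le C\,\Big(\sup_EH\Big)\,\Big|\bigcup_{y\in E}B(y,\rho(y))\Big|.
\end{equation}

\noindent\textbf{Step 1. Necessity.} Let $\tau(u)>0$. Inequality \eqref{AC} at the origin gives $\mu(B_R)\le CR^d$ for all $R>0$, so $\mu(\{0\})=0$. Letting $t\to0$ in \eqref{flat}, we get $\mu(B(y,\rho(y)))\le CH(y)\rho(y)^N$ for small $y\ne0$. For $p>1$ this is \eqref{crit1}. For $p=1$, apply \eqref{cover} with $E=B_r\setminus\{0\}$.

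\smallskip

For sufficiency, let $u_\ep$ be a global solution with potential $W_\ep$ and trace $\mu$. By Lemma \ref{lem.exist}, the $u_\ep$ satisfy \eqref{bounds} uniformly in $\ep$. Along a sequence $\ep\to0$, they converge to a global solution of \eqref{eq1} with trace $\mu$. It is enough to show that $u_\ep(0,t)\to0$ for all small $t$.

\smallskip

\noindent\textbf{Step 2. Sufficiency for $p>1$.} Put $\varrho(x)=\min\{|x|^b,|x|\}$. We claim that
\begin{equation}\label{morrey}
\mu(B(x,r))\le Kr^d \qquad\text{for all } x\ne0 \text{ and } r\ge\varrho(x).
\end{equation}
Indeed, \eqref{cover} with $E=B_r\setminus\{0\}$ gives $\mu(B_r)\le Cr^d$ for small $r$, and hence for all $r$, since $\mu\in\M$. This proves \eqref{morrey} when $r\ge|x|/2$, and also when $|x|$ is bounded away from $0$. In the remaining case, apply \eqref{cover} with $E=B(x,r)$, on which $\rho\le Cr$ and $H=\rho^{2/(m-1)}$.

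Let $w=S(t)\mu$. We use \eqref{BCP}, centered at $x$ and with $R=\varrho(x)$, and then Lemma \ref{lem.smooth} after rescaling. For some $t_0>0$ independent of $x$, this gives $w(x,t)\le Ct^{-k}\varrho(x)^{2/(m-1)}$ for $t\le t_0$. Consequently,
$$
w(0,t)=0, \qquad |x|^\sigma w^{p-1}\le C_3t^{-k(p-1)} \qquad\text{for } t\le t_0.
$$
Since $k(p-1)<1$, the system
$$
\lambda'=C_3t^{-k(p-1)}\lambda^p, \qquad s'=\lambda^{m-1}, \qquad \lambda(0)=1, \quad s(0)=0
$$
has a solution with $t\le s(t)\le t_0$ for small $t$. The function $v(x,t)=\lambda(t)w(x,s(t))$ has trace $\mu$, and $v_t-\Delta v^m=\lambda'w\ge|x|^\sigma v^p$. As $W_\ep u_\ep^{p-1}\le C_\ep t^{-\gamma}$, Lemma \ref{lem.L1}(b) with $g=0$ gives $u_\ep\le v$. Thus $u_\ep(0,t)=0$ on a time interval independent of $\ep$.

\smallskip

\noindent\textbf{Step 3. Sufficiency for $p=1$.} Summing over dyadic annuli, we find $a>0$ such that $E_0:=\int\omega\exp(2a|x|^\sigma)\,d\mu<\infty$. For $t\le a$ put
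$$
\psi=\omega\exp\big((2a-t)W_\ep\big), \qquad E(t)=\int u_\ep(t)\psi(t).
$$
The function $E$ is continuous and $E(0+)\le E_0$. Since $\psi_t=-W_\ep\psi$, we have $E'=\int u_\ep^m\Delta\psi$. Moreover $|\Delta\psi|\le C(\lx^{-2}+r_\ep^{2\sigma-2})\psi$. Here and below the constants are independent of $\ep$.

Suppose that $E\le E_0+1$ on $(0,t_1]$, with $t_1\le a$. For $|x_0|\le1$, put $r=r_\ep(x_0)$ and use \eqref{resc} with $h^{m-1}=r^{2-2\sigma}$ and $\delta=cr^{-\sigma}$. We take $c$ so small that $\delta\le1$ and $\rho\le r/4$. In $B(x_0,2\rho)$ we have $r/2\le r_\ep\le3r/2$. Hence the rescaled potential is bounded, and
$$
\int_{B(x_0,2\rho)}u_\ep(t)\le C\exp\big(-a(3r/2)^\sigma\big)\le Ch\rho^N.
$$
Lemma \ref{lem.smooth} gives
\begin{equation}\label{p1}
u_\ep(x,t)^{m-1}\le Ct^{-k(m-1)}r_\ep(x)^{2-2\sigma} \qquad\text{for } |x|\le1,\ t\le t_1.
\end{equation}
Together with \eqref{bounds}, this yields $E'\le Ct^{-\gamma}E$, so $E(t)\le E_0\exp(Ct^{1-\gamma})$ on $(0,t_1]$. By continuity, the bound $E\le E_0+1$ therefore persists up to a time $t_0>0$ independent of $\ep$. So does \eqref{p1}, which at $x=0$ shows that $u_\ep(0,t)\to0$ for $t\le t_0$. \qed

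\section{The remaining range in dimension $N=1$}\label{sec.dim1}

For $N=1$ and $-2<\sigma\le-1$, profiles on the half-line with $f(0)>0$ are discussed in \cite[Section 6]{IMS}. They do not give solutions on the whole line. In fact, \emph{in this range the only global solution is zero}. Any non-trivial global solution would be a supersolution of the PME. By comparison with a Barenblatt solution, it would be bounded below by a positive constant near some point $(0,t)$. Then $|x|^\sigma u^p$ would not be locally integrable, and Eq.~\eqref{eq1} could not hold in distributions. The condition $\sigma>-N$ in \eqref{range} is therefore necessary.

\end{document}
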